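# The area and coarea formulas in Carnot groups from one slicing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Julia, Nicolussi Golo and Vittone proved an area formula for intrinsic $C^1$ graphs in Carnot groups and a coarea formula on intrinsic $C^1$ submanifolds. We give a short proof of both, for Hausdorff and spherical measure, under the original hypotheses. We treat the area formula as the coarea formula for the projection onto the base of the graph, with counting measure on the fibres. One slicing lemma and one Brouwer degree argument then give both theorems.

## 1. Introduction

### Setting

Graded nilpotent groups are identified with their Lie algebras, and their dilations are denoted by $\delta_r$. Let $G$ be a Carnot group with a left-invariant homogeneous distance $\rho$ and homogeneous dimension $Q$. Throughout, $\psi^k$ denotes either the Hausdorff or the spherical measure of dimension $k$, without normalizing constants.

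A *homogeneous subgroup* $P$ is a dilation-invariant subalgebra. Its homogeneous dimension $d$ is given by $\det(\delta_r|_P)=r^d$. Two homogeneous subgroups $P,V$ are *complementary* if $G=PV$ and $P\cap V=\{0\}$, or equivalently $G=P\oplus V$. Multiplication $P\times V\to G$ is then a diffeomorphism, because it is one near the origin and commutes with dilations.

Let $\Omega\subset G$ be open and let $G'$ be graded. A map $g:\Omega\to G'$ is of class $C^1_H$ if, for each $p\in\Omega$, the maps
$$g_{p,r}(x)=\delta_{1/r}\big(g(p)^{-1}g(p\,\delta_rx)\big)$$
converge locally uniformly as $r\to0$ to a homogeneous homomorphism $Dg_p$ that depends continuously on $p$. The point $p$ is *split-regular* if $Dg_p$ is onto and its kernel has a complementary subgroup $V$. This says that $Dg_p|_V$ is an isomorphism, so it is an open condition on $p$.

A set $\Sigma$ is a *$C^1_H$ submanifold* if near each $p\in\Sigma$ it is the zero set of a $C^1_H$ map $f$ that is split-regular at $p$. Its *tangent group* is $T_p\Sigma=\ker Df_p$.

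### The theorems

Let $W,V$ be complementary, with $W$ normal and of homogeneous dimension $d$, and put $\pi(wv)=w$. The *area factor* of a subgroup $P$ complementary to $V$ is defined by
$$\psi^d(S)=\mathcal A(P)\,\psi^d(\pi S)\qquad(S\subset P\text{ Borel}).\tag{1}$$

**Theorem A (area).** *Let $A\subset W$ and $\phi:A\to V$. Suppose that $\Sigma=\{w\phi(w):w\in A\}$ is a $C^1_H$ submanifold whose tangent groups are complementary to $V$. Then, for every Borel function $h\ge0$ on $\Sigma$,*
$$\int_\Sigma h\,d\psi^d=\int_A h(w\phi(w))\,\mathcal A(T_{w\phi(w)}\Sigma)\,d\psi^d(w).$$

For the second theorem, let $L,M$ be complementary subgroups of a graded group $K$, of homogeneous dimensions $\ell,m$. Put $d=Q-m$ and $k=d-\ell\ge0$. Let $dy$ be a Haar measure on $L$, for instance $\psi^\ell$. For a homogeneous subgroup $P\subset G$ of homogeneous dimension $d$ and a homogeneous homomorphism $\Lambda:P\to L$, the *coarea factor* is defined by
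$$\int_L\psi^k(S\cap\Lambda^{-1}(y))\,dy=\mathcal C(P,\Lambda)\,\psi^d(S)\qquad(S\subset P\text{ Borel}).\tag{2}$$

**Theorem B (coarea).** *Let $f\in C^1_H(\Omega;M)$ be split-regular everywhere, and let $\Sigma=\{f=0\}$. Let $u:\Omega\to L$ be such that the pointwise product $g=uf$ belongs to $C^1_H(\Omega;K)$. Then $\Lambda_p=Dg_p|_{T_p\Sigma}$ takes values in $L$, and for every Borel function $h\ge0$ on $\Sigma$,*
$$\int_L\int_{\Sigma\cap u^{-1}(y)}h\,d\psi^k\,dy\ \le\ \int_\Sigma h(p)\,\mathcal C(T_p\Sigma,\Lambda_p)\,d\psi^d(p),\tag{3}$$
*the inner integral being measurable in $y$. Equality holds provided that*
$$\text{for $\psi^d$-a.e. }p\in\Sigma,\text{ either $\Lambda_p$ is not onto $L$, or $p$ is split-regular for $g$.}\tag{4}$$

The existence and continuity of both factors are proved in Section 2.

### Previous work

Theorem A and the equality in Theorem B are the two main results of Julia, Nicolussi Golo and Vittone [6].

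Their proof of the area formula starts from Magnani's mean value inequality [9]. It derives strict differentiability, a coercivity estimate, an implicit function theorem and the convergence of rescaled implicit functions. It then computes a Federer density in the sense of [10].

Their coarea formula requires a second argument. This uses the Ahlfors regularity of intrinsic Lipschitz graphs, Eilenberg's inequality, differentiation of measures and uniform weak convergence of the measures on level sets. The critical set is treated separately.

Later work enlarges the class of sets or maps:

- Antonelli and Merlo [1] prove an area formula for the centered Hausdorff measure on a.e. intrinsically differentiable Lipschitz graphs, using their theory of rectifiable measures.
- Corni and Magnani [3] prove one for the spherical measure on continuously intrinsically differentiable graphs, with an explicit Jacobian. They use Federer densities, and reach level sets through the implicit function theorem of [9].
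- In Heisenberg groups, coarea formulas for Lipschitz maps are proved in [7] on rectifiable sets, and by Antonelli and Young [2] for maps $\mathbb H^n\to\mathbb R^{2n}$, where splitting fails.

We do not reprove these extensions.

### What is new

The contribution is the proof, which has three simplifications.

1. **One lemma gives both formulas.** Lemma 3 does not require the slicing map to be Lipschitz. It therefore applies to the projection $\pi$, and Theorem A is its case $k=0$.
2. **Critical points need no separate argument.** The upper bound holds at all points at once. No Ahlfors regularity, differentiation of measures or weak convergence is used. As a by-product, (3) holds with the exact coarea factor without assumption (4).
3. **A short degree count supplies all the differential calculus.** Lemma 4 replaces the whole chain from the mean value inequality to the convergence of implicit functions.

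Several ingredients have precedents. Lemma 1 and the covering step in Lemma 3 are classical arguments [5, 2.10.18 and 2.10.25]. Lemma 2 is in substance in [6], and the spherical case of formula (7) is in [3]. Bounding level sets from above by blowing up Hausdorff premeasures goes back to Magnani [8], who proved (3) for Lipschitz maps when $\Sigma$ is open in $G$. Counting solutions by degree is a known route to inverse function theorems; see [11].

None of these results is assumed. Beyond basic measure theory, we use only two textbook tools.

* **Vitali selection** [5, 2.8.4]. A family of sets with positive, uniformly bounded diameters has a disjoint subfamily such that each member of the family meets a selected set of at least half its diameter.
* **Brouwer degree** [4, Chapter 1]. For a continuous map $F:\overline O\to\mathbb R^n$ on a bounded open set $O\subset\mathbb R^n$, with no zero on $\partial O$, the degree $\deg(F,O,0)$ is unchanged by small uniform perturbations and by orientation-preserving changes of coordinates. It equals $\operatorname{sign}\det F$ if $F$ is a linear isomorphism and $0\in O$. If all zeros are isolated, it is the sum of their local degrees.

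## 2. Coverings and subgroups

A *test set* is a nonempty bounded open set in the Hausdorff case, and an open ball in the spherical case. Write $|E|=\operatorname{diam}E$; a ball of radius $r$ has diameter $2r$. Let $E^\eta$ be the open $\eta$-neighbourhood of $E$ in the Hausdorff case, and the concentric ball with radius increased by $\eta$ in the spherical case. In both cases $E^\eta$ is a test set, it contains all points at distance less than $\eta$ from $E$, and $|E^\eta|\le|E|+2\eta$.

For $0<\varepsilon\le\infty$, let $\psi^k_\varepsilon(S)$ be the infimum of $\sum|E_i|^k$ over all at most countable covers of $S$ by test sets with $|E_i|<\varepsilon$. Since covering sets can be slightly enlarged, $\psi^k=\sup_\varepsilon\psi^k_\varepsilon$. In particular, $\psi^0$ is counting measure. Two properties are immediate.

**(P1)** If $S$ lies in a test set $E$ with $|E|<\varepsilon$, then $\psi^k_\varepsilon(S)=\psi^k_\infty(S)$. Indeed, a cover using a set of diameter at least $\varepsilon$ is no cheaper than $\{E\}$.

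**(P2)** If every open set containing $S$ contains $S_j$ for all large $j$, then $\limsup_j\psi^k_\varepsilon(S_j)\le\psi^k_\varepsilon(S)$. Indeed, a cover of $S$ by test sets eventually covers $S_j$.

**Lemma 1.** *Let $\mu$ be a Radon measure on a locally compact subset of $G$, let $S$ be a Borel subset of that set, and let $t>0$. If each point of $S$ lies in arbitrarily small test sets $E$ with $\mu(E)>t|E|^d$, then $\mu(S)\ge t\,\psi^d(S)$.*

*Proof.* Fix an open set $U\supset S$ with $\mu(U)<\infty$, and fix $\varepsilon>0$. Apply Vitali selection to the closures of the test sets $E\subset U$ with $|E|<\varepsilon$ and $\mu(E)>t|E|^d$. The selected sets $E_1,E_2,\dots$ satisfy $t\sum|E_i|^d\le\mu(U)$.

A point of $S$ outside $\overline E_1\cup\dots\cup\overline E_n$ lies in a member of the family that misses this closed set. It therefore lies, for some $i>n$, in the open ball of radius $4|E_i|$ about a fixed point of $E_i$. Hence
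$$\psi^d_{8\varepsilon}(S)\le\sum_{i\le n}|E_i|^d+8^d\sum_{i>n}|E_i|^d .$$
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $t\,\psi^d(S)\le\mu(U)$. Outer regularity finishes the proof. ∎

Fix Euclidean inner products on $G$ and $L$. The Lebesgue measure $\mathcal L_P$ of a homogeneous subgroup $P$ is a Haar measure on $P$. If $P$ has homogeneous dimension $d$, put
$$\beta(P)=\sup_{E\text{ test set}}\frac{\mathcal L_P(P\cap E)}{|E|^d}.$$
By translation and dilation it suffices to use sets with $0\in E$ and $|E|=1$. Thus $0<\beta(P)<\infty$.

**Lemma 2.** *On $P$ we have $\psi^d=\mathcal L_P/\beta(P)$, and consequently*
$$\sup_{E\text{ test set}}\frac{\psi^d(P\cap E)}{|E|^d}=1.\tag{5}$$
*The function $\beta$ is continuous, and is bounded away from $0$ and $\infty$.*

*Proof.* Summing over covers gives $\mathcal L_P\le\beta(P)\psi^d$. For $0<t<\beta(P)$, choose a test set $E\ni0$ with $\mathcal L_P(P\cap E)>t|E|^d$. Lemma 1, applied with the sets $p\,\delta_rE$ for $p\in P$, gives $\mathcal L_P\ge t\,\psi^d$ on $P$.

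The homogeneous subgroups form a compact subset of the Grassmannians of $G$, on which the integer $d=\log_2\det(\delta_2|_P)$ is locally constant. Given $\eta>0$, any $P'$ close enough to $P$ is carried onto $P$ by an orthogonal map $R$ with $\rho(R^{\pm1}x,x)<\eta$ on the unit ball. For $0\in E$ and $|E|=1$, we get
$$\mathcal L_{P'}(P'\cap E)=\mathcal L_P(P\cap RE)\le\mathcal L_P(P\cap E^\eta)\le(1+2\eta)^d\beta(P).$$
So $\beta(P')\le(1+2\eta)^d\beta(P)$, and symmetrically. This proves continuity, and compactness gives the bounds. ∎

**The area factor.** If $p=ab$ with $a\in W$ and $b\in V$, then $\pi(px)=a\,b\,\pi(x)\,b^{-1}$. Conjugation by $b$ is a unipotent linear map of $W$, so
$$\psi^d(\pi(pS))=\psi^d(\pi S)\qquad(p\in G,\ S\subset G).\tag{6}$$
Let $P$ be complementary to $V$. Then $\pi|_P$ is a diffeomorphism onto $W$ commuting with dilations, and both groups have homogeneous dimension $d$. Its Jacobian is therefore dilation invariant, so it equals its value $J(P)$ at the origin. This value is the Jacobian of the linear projection $P\to W$ along $V$. Hence (1) holds with the positive continuous function
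$$\mathcal A(P)=\frac{\beta(W)}{\beta(P)\,J(P)}.\tag{7}$$

**The coarea factor.** If $\Lambda$ is not onto, its image is a null set and (2) holds with $\mathcal C=0$. Otherwise $N=\ker\Lambda$ has homogeneous dimension $k$. Since $\Lambda$ is linear, its fibres are the sets $xN=x+N$. Left translation $N\to xN$ preserves $\psi^k$. It also preserves Lebesgue measure, because its differential is unipotent. Writing $dy=\gamma\,d\mathcal L_L$, we obtain (2) from Lemma 2 and Fubini's theorem, with
$$\mathcal C(P,\Lambda)=\gamma\,\frac{\beta(P)}{\beta(\ker\Lambda)}\sqrt{\det\Lambda\Lambda^{T}}.$$
This expression is continuous where $\Lambda$ is onto. By the bounds on $\beta$, it tends to $0$ at the remaining pairs $(P,\Lambda)$. So $\mathcal C$ is continuous everywhere.

## 3. The slicing lemma

Let $Y$ be a graded group of homogeneous dimension $\ell$ with Haar measure $dy$. Let $k\ge0$ and $d=k+\ell$. For a map $u$ from a subset of $G$ to $Y$, put
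$$\mu^u(S)=\int_Y^*\psi^k(S\cap u^{-1}(y))\,dy,\qquad \mu^u_\varepsilon(S)=\int_Y^*\psi^k_\varepsilon(S\cap u^{-1}(y))\,dy .$$
These are upper integrals, for which countable subadditivity and monotone convergence hold.

Let $\Sigma\subset G$ be locally compact and let $u:\Sigma\to Y$ be continuous. Given $p\in\Sigma$ and a measure-preserving homeomorphism $\tau$ of $Y$, define the rescalings
$$\Sigma_r=\delta_{1/r}(p^{-1}\Sigma),\qquad u_r:\Sigma_r\to Y,\qquad u_r(x)=\delta_{1/r}\,\tau\big(u(p\,\delta_rx)\big).$$
A change of variables in $Y$ gives
$$\mu^u(p\,\delta_rE)=r^d\mu^{u_r}(E),\qquad \mu^u_\infty(p\,\delta_rE)=r^d\mu^{u_r}_\infty(E).\tag{8}$$

Suppose that for each $p\in\Sigma$ we are given such a $\tau$, a homogeneous subgroup $P$ of homogeneous dimension $d$, and a map $u_0:P\to Y$ satisfying
$$\mu^{u_0}(S)=c(p)\,\psi^d(P\cap S)\qquad(S\text{ Borel}),$$
where $c:\Sigma\to[0,\infty)$ is continuous. Consider two conditions at $p$.

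**(H1)** If $r_j\to0$, $x_j\in\Sigma_{r_j}$ and $x_j\to x$, then $x\in P$ and $u_{r_j}(x_j)\to u_0(x)$.

**(H2)** For every $y\in Y$ and every open $U\subset G$,
$$\liminf_{r\to0}\psi^k(U\cap u_r^{-1}(y))\ge\psi^k(U\cap u_0^{-1}(y)).$$

**Lemma 3.** *Assume (H1) at every point of $\Sigma$, and let $S\subset\Sigma$ be Borel.*

*(a) If $c<t$ on $S$, then $\mu^u(S)\le t\,\psi^d(S)$.*

*(b) Suppose that $\mu^u$ is finite on compact subsets of $\Sigma$. Then $y\mapsto\psi^k(S\cap u^{-1}(y))$ is measurable, and $\mu^u$ is a Radon measure on $\Sigma$. If, at every point of $S$, $c>0$ and (H2) holds, then $\mu^u(S)=\int_Sc\,d\psi^d$.*

*Proof.* For compact $C\subset\Sigma$, the function $y\mapsto\psi^k_\varepsilon(C\cap u^{-1}(y))$ is upper semicontinuous by (P2), hence Borel. The same holds for the maps $u_r$.

**(a)** We claim that each $p\in S$ satisfies
$$\mu^u_\infty(E)\le t|E|^d\quad\text{for all sufficiently small test sets }E\ni p.\tag{9}$$
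Otherwise (8) gives $r_j\to0$ and test sets $E_j\ni0$ with $|E_j|=1$ and $\mu^{u_{r_j}}_\infty(E_j)>t$.

Choose $\eta>0$ with $c(p)(1+4\eta)^d<t$, and cover the closed unit ball by finitely many sets of diameter less than $\eta$. After passing to a subsequence, all the $E_j$ meet the same members of this cover. They then all lie in the compact set $C=\overline{E_1^\eta}\subset E_1^{2\eta}$.

For large $j$, the set $C\cap\Sigma_{r_j}$ is compact. The functions $y\mapsto\psi^k_\infty(C\cap u_{r_j}^{-1}(y))$ are then Borel and bounded by $\psi^k_\infty(C)$. By (H1), they vanish outside a fixed bounded set. Also by (H1), every open set containing $C\cap u_0^{-1}(y)$ eventually contains $C\cap u_{r_j}^{-1}(y)$. The reverse Fatou lemma, (P2) and (5) now give
$$t\le\limsup_j\mu^{u_{r_j}}_\infty(C)\le\mu^{u_0}(C)=c(p)\,\psi^d(P\cap C)\le c(p)(1+4\eta)^d<t.$$
This contradiction proves (9).

Let $S_n$ be the set of $p\in S$ for which the inequality in (9) holds for all test sets $E\ni p$ with $|E|<1/n$. The sets $S_n$ increase to $S$. They are closed in $S$, because test sets are open. Cover $S_n$ by test sets $E_i$ that meet it and have $|E_i|<\varepsilon<1/n$. By (P1),
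$$\mu^u_\varepsilon(S_n)\le\sum_i\mu^u_\varepsilon(E_i)=\sum_i\mu^u_\infty(E_i)\le t\sum_i|E_i|^d .$$
Thus $\mu^u_\varepsilon(S_n)\le t\,\psi^d(S)$. Let $\varepsilon\to0$ and then $n\to\infty$.

**(b)** For compact $C\subset\Sigma$, the function $y\mapsto\psi^k(C\cap u^{-1}(y))$ is a monotone limit of Borel functions, and it is finite a.e. by assumption. The Borel subsets of $C$ with measurable slice function therefore form a Dynkin system containing the compact sets. So every Borel subset of $C$ has this property. Since $\Sigma$ is $\sigma$-compact, measurability follows for all Borel sets. Hence $\mu^u$ is a locally finite Borel measure on $\Sigma$, and so is Radon.

Suppose that (H2) holds at $p$ and $0<t<c(p)$. By (5), some test set $E\ni0$ satisfies $\mu^{u_0}(E)>t|E|^d$. By (8), Fatou's lemma and (H2),
$$\liminf_{r\to0}r^{-d}\mu^u(p\,\delta_rE)\ge\mu^{u_0}(E)>t|E|^d .$$
Lemma 1 therefore gives $\mu^u\ge t\,\psi^d$ on $S\cap\{c>t\}$. Together with (a), this shows for $\lambda>1$ and $n\in\mathbb Z$ that
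$$\lambda^{n-1}\psi^d\le\mu^u\le\lambda^{n+1}\psi^d\quad\text{on }S\cap\{\lambda^n\le c<\lambda^{n+1}\}.$$
Sum over $n$ and let $\lambda\downarrow1$. ∎

## 4. Solving along a complementary subgroup

**Lemma 4.** *Let $p$ be split-regular for $g\in C^1_H(\Omega;G')$, and let $V$ be complementary to $\ker Dg_p$. Let $C\subset G$ be compact, and let $O\subset V$ be an open Euclidean ball centred at $0$. For all small $r$ and all $x\in C$, there is exactly one $v\in O$ with*
$$g_{p,r}(xv)=Dg_p(x).$$

*Proof.* We may assume $V\ne\{0\}$. Identify $G'$ with $V$ by $Dg_p|_V$, and put $F(v)=Dg_p(x)^{-1}g_{p,r}(xv)$. As $r\to0$, $F$ tends to the identity uniformly on $\overline O$, uniformly in $x\in C$. So $\deg(F,O,0)=1$ for small $r$.

Let $v_0\in O$ be a zero of $F$, and put $q=p\,\delta_r(xv_0)$. Then, locally uniformly in $v\in V$,
$$\delta_{1/t}F(v_0\,\delta_tv)=g_{q,rt}(v)\longrightarrow Dg_q(v)\qquad(t\to0).$$
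For small $r$, independently of $x$ and $v_0$, the linear map $Dg_q|_V$ is close to the identity and so has positive determinant. The convergence on the sphere $\{v\in V:\rho(0,v)=1\}$ shows that $v_0$ is an isolated zero. Translations and dilations preserve orientation, so its local degree is $+1$. The local degrees add up to $1$, so there is exactly one zero. ∎

Let $\Sigma$ be a $C^1_H$ submanifold defined by $f$ near $p$. On any compact set, $\Sigma_r$ coincides with $\{f_{p,r}=0\}$ for small $r$. Consequently
$$T_p\Sigma=\{\lim x_j:\ x_j\in\Sigma_{r_j},\ r_j\to0\}.\tag{10}$$
The inclusion $\supset$ follows from $f_{p,r}\to Df_p$, and $\subset$ follows from Lemma 4 with $O$ arbitrarily small. In particular, $T_p\Sigma$ does not depend on $f$. It depends continuously on $p$, since $Df$ is continuous and onto near $p$.

## 5. Proof of Theorem A

Apply Lemma 3 with
$$Y=W,\qquad dy=d\psi^d,\qquad k=0,\qquad u=\pi|_\Sigma .$$
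Since $u$ is injective, $\mu^u(S)=\psi^d(\pi S)$ for $S\subset\Sigma$. This is finite for compact $S$.

At $p\in\Sigma$, take $\tau(w)=\pi(p^{-1}w)$, which preserves measure by (6). Then $u_r=\pi|_{\Sigma_r}$. Take $P=T_p\Sigma$ and $u_0=\pi|_P$. By (1), $c(p)=1/\mathcal A(T_p\Sigma)$, which is positive and continuous. Condition (H1) follows from (10).

For (H2), the fibre $u_0^{-1}(y)$ is a single point $x$, and we may assume $x\in U$. Choose $O$ with $xO\subset U$. For small $r$, Lemma 4 applied to a defining map of $\Sigma$ gives a point $xv\in U\cap\Sigma_r$. Since $\pi(xv)=y$, the set $U\cap u_r^{-1}(y)$ is nonempty, as required.

Lemma 3(b) now gives $\mu^u=c\,\psi^d$ on $\Sigma$. Integrating $h/c$ against both sides proves the theorem. ∎

## 6. Proof of Theorem B

**Local finiteness.** Let $p\in\Sigma$ and let $V$ be complementary to $T_p\Sigma$. Apply Lemma 4 to $f$, with $C$ a compact neighbourhood of $0$ in $T_p\Sigma$. For a fixed small $r$, it shows that within the neighbourhood $p\,\delta_r(CO)$ of $p$, the set $\Sigma$ meets each coset $xV$ at most once. So near $p$, $\Sigma$ is a graph as in Theorem A, with $W=T_p\Sigma$. That theorem shows that $\psi^d$ is locally finite on $\Sigma$.

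**The inequality.** Apply Lemma 3 to $u|_\Sigma$, again written $u$, with $Y=L$ and $\tau(y)=u(p)^{-1}y$. Since $L\cap M=\{0\}$, we have $\Sigma=g^{-1}(L)$, and $g=u$ on $\Sigma$. Hence
$$u_r=g_{p,r}|_{\Sigma_r},\qquad u_r^{-1}(y)=g_{p,r}^{-1}(y)\quad(y\in L).$$
By (10) and the convergence $g_{p,r}\to Dg_p$, the map $\Lambda_p$ takes values in $L$, and (H1) holds with $P=T_p\Sigma$ and $u_0=\Lambda_p$. By (2), $c(p)=\mathcal C(T_p\Sigma,\Lambda_p)$, which is continuous.

Apply Lemma 3(a) on the sets $\{n\eta\le c<(n+1)\eta\}$ to get $\mu^u\le(c+\eta)\psi^d$ on $\Sigma$. By local finiteness we may let $\eta\to0$, which gives
$$\mu^u\le c\,\psi^d\quad\text{on }\Sigma.\tag{11}$$
In particular $\mu^u$ is finite on compact sets, so Lemma 3(b) gives measurability. Approximating $h$ by simple functions proves (3).

**The equality.** Let $S$ be the relatively open set of points of $\Sigma$ that are split-regular for $g$ and have $c>0$. By (4) and (11), both $c\,\psi^d$ and $\mu^u$ vanish on $\Sigma\setminus S$. By Lemma 3(b), it remains only to check (H2) at each $p\in S$.

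The normal subgroup $N=\ker Dg_p$ has homogeneous dimension $Q-m-\ell=k$. Let $V$ now denote a complement of $N$, and let $\pi:G\to N$ be the associated projection. Fix $y\in L$ and an open set $U$. The set $H=Dg_p^{-1}(y)$ is a coset of $N$ containing $u_0^{-1}(y)$. The map $\pi|_H$ is injective, and it preserves $\psi^k$ by (6).

Let $B\subset H$ be relatively open, with compact closure contained in $U$. Choose the ball $O\subset V$ so small that the open set $BO$ lies in $U$. By Lemma 4, for small $r$ the set
$$\Gamma_r=BO\cap g_{p,r}^{-1}(y)\ \subset\ U\cap u_r^{-1}(y)$$
is a graph over $\pi(B)$. The differentials $D(g_{p,r})_x=Dg_{p\delta_rx}$ converge to $Dg_p$ uniformly for $x\in BO$. So $\Gamma_r$ is a $C^1_H$ submanifold whose tangent groups are complementary to $V$ and tend uniformly to $N$.

For the splitting $G=NV$, the area factor is continuous and $\mathcal A(N)=1$. Theorem A therefore gives
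$$\liminf_{r\to0}\psi^k(U\cap u_r^{-1}(y))\ \ge\ \lim_{r\to0}\psi^k(\Gamma_r)=\psi^k(\pi B)=\psi^k(B).$$
Letting $B$ increase to $U\cap H$ proves (H2), and with it the theorem. ∎
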